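\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Log-Submodular Measures\\
\large A Classification, and B\'ezout's Inequality for Mixed Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A measure $\mu$ is log-submodular over a class of convex sets if $\mu(A)\mu(A+B+C)\le\mu(A+B)\mu(A+C)$ on that class. Fradelizi, Langharst, Madiman and Zvavitch asked which measures have this property, exactly or up to a constant, and conjectured that all log-concave measures have it over centered zonoids. We show that a Radon measure on $\R^n$ is log-submodular over all convex bodies if and only if $n\le2$ and its density is $ae^{\ip{\xi}{x}}$. The inequality holds up to a constant if and only if the density is comparable to such a function. Over centered zonoids in dimension $n\ge 2$, a log-concave density admits a finite constant if and only if it is a monotone function of one linear form. In particular, the conjecture fails for the planar Gaussian measure, with every constant. It becomes true there, with constant one, for sets sharing a symmetry group of order at least four. The results with constant one come from a new B\'ezout inequality for mixed measures in the plane.
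\end{abstract}

\tableofcontents

\section{Introduction}

Many inequalities for the size of sumsets have counterparts for the volume of Minkowski sums $K+L=\{x+y:x\in K,\ y\in L\}$. This paper concerns the counterpart of the Pl\"unnecke--Ruzsa inequality when volume is replaced by a Radon measure, that is, a locally finite regular Borel measure on $\R^n$.

We write $\K^n$ for the class of non-empty compact convex subsets of $\R^n$, and $\K^n_s$ for those with $K=-K$. A zonotope is a finite sum of segments, and a zonoid is a Hausdorff limit of zonotopes. We denote by $\Z^n$ the zonoids centered at the origin, and by $\Z^n_{\mathrm{tr}}$ all zonoids. The support function of $K$ is $h_K$.

\begin{defn}
For a Radon measure $\mu$ and a class $\mathcal C\subset\K^n$, let $c(\mu,\mathcal C)\in[1,\infty]$ be the least $c\geq 1$ such that
\begin{equation}\label{eq:PR}
\mu(A)\,\mu(A+B+C)\le c\,\mu(A+B)\,\mu(A+C)\qquad\text{for all }A,B,C\in\mathcal C,
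\end{equation}
with $c(\mu,\mathcal C)=\infty$ if there is none. We call $\mu$ log-submodular over $\mathcal C$ if $c(\mu,\mathcal C)=1$.
\end{defn}

\noindent Since $\mu(K+\epsilon[-1,1]^n)$ decreases to $\mu(K)$ as $\epsilon\to0$, the constants of the four classes above do not change if we admit only sets with non-empty interior.

Much is known for volume. Bobkov and Madiman \cite{BM12} proved that
\begin{equation}\label{eq:BM}
c(\vol_n,\K^n)\le3^n.
\end{equation}
One has $c(\vol_2,\K^2)=1$ and $c(\vol_3,\K^3)=4/3$ \cite{FMZ24}; the planar case comes from a B\'ezout inequality for mixed areas, see \cite{AFO14,SZ16}. Volume is log-submodular over zonoids in $\R^3$ \cite{FMMZ24}. Recently, Skorupinski \cite{Sko26} showed that this is false in $\R^4$; see also \cite{FHMNWZ26}. A version of \eqref{eq:PR} for log-concave functions was obtained in \cite{MMZZ26}.

The study of \eqref{eq:PR} for other measures was initiated by Fradelizi, Langharst, Madiman and Zvavitch \cite{FLMZ1,FLMZ2}. In \cite{FLMZ2} they proved that the additive inequality
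\[
\mu(A)+\mu(A+B+C)\ge\mu(A+B)+\mu(A+C)
\]
holds over $\K^n$ only for multiples of volume. They established \eqref{eq:PR} with $c=1$ for log-concave measures when $C$ is a dilate of $B$, which covers symmetric intervals on the line. In \cite[Section 3.4]{FLMZ2} they asked which measures and classes satisfy \eqref{eq:PR} with $c=1$, and what the best constant is. They also conjectured that every log-concave measure is log-submodular over $\Z^n$. The examples for volume refute this when $n\ge4$, but they leave open the dimensions two and three, as well as the existence of a finite constant.

Our first theorem answers the question for the classes that are closed under translation. We call a measure \emph{exponential} if it has density $ae^{\ip{\xi}{x}}$ with $a>0$ and $\xi\in\R^n$; the value $\xi=0$ is allowed.

\begin{thm}\label{t:all}
Let $n\ge1$ and let $\mu$ be a non-zero Radon measure on $\R^n$.
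\begin{enumerate}
\item Each of $c(\mu,\K^n)$ and $c(\mu,\Z^n_{\mathrm{tr}})$ is finite if and only if $\mu$ has a density $\varphi$ such that $\log\varphi(x)-\ip{\xi}{x}$ is bounded for some $\xi\in\R^n$.
\item $\mu$ is log-submodular over $\K^n$ if and only if $\mu$ is exponential and $n\le2$.
\item $\mu$ is log-submodular over $\Z^n_{\mathrm{tr}}$ if and only if either $\mu$ is exponential and $n\le2$, or $\mu$ is a multiple of volume and $n=3$.
\end{enumerate}
\end{thm}

The obstruction in Theorem~\ref{t:all} comes from translations, which are not available in the setting of the conjecture. There we find a different obstruction, and it is the only one.

\begin{thm}\label{t:sym}
Let $n\ge2$ and let $\mu$ be a non-zero measure on $\R^n$, finite or not, with a log-concave density $\varphi$. The following are equivalent.
\begin{enumerate}
\item $c(\mu,\Z^n)<\infty$.
\item $c(\mu,\K^n_s)<\infty$.
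\item $\varphi(x)=f(\ip{x}{\theta})$ almost everywhere, for a unit vector $\theta$ and a non-decreasing log-concave function $f$.
\end{enumerate}
\end{thm}

\begin{cor}\label{c:conj}
Let $n\ge2$. Then $c(\mu,\Z^n)=\infty$ for every non-zero finite measure $\mu$ with a density, such as the standard Gaussian measure $\gamma_n$. A non-zero measure with an even log-concave density is log-submodular over $\Z^n$ if and only if it is a multiple of volume and $n\le3$.
\end{cor}

The local form of \eqref{eq:PR} involves the mixed measures \cite{Liv19,FLMZ1}
\[
\mu(A;B)=\frac{\partial}{\partial s}\mu(A+sB)\Big|_{s=0},\qquad
\mu(A;B,C)=\frac{\partial^2}{\partial s\,\partial t}\mu(A+sB+tC)\Big|_{s=t=0},
\]
where the derivatives are one-sided. When these exist, log-submodularity over a class closed under sums and dilations is equivalent to \emph{B\'ezout's inequality}
\begin{equation}\label{eq:bezout}
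\mu(A)\,\mu(A;B,C)\le\mu(A;B)\,\mu(A;C);
\end{equation}
see \cite[Section 3.4]{FLMZ2}. Fenchel's inequality for log-concave measures in \cite{FLMZ2} gives \eqref{eq:bezout} with a factor $2$, for sets containing the origin, provided that $\mu(A;B,B)$ and $\mu(A;C,C)$ are non-negative. We show in Corollary~\ref{c:fenchel} that without this proviso no factor suffices for $\gamma_n$.

In Section~\ref{sec:plane} we prove \eqref{eq:bezout} in the plane under a sign condition on the density. This gives the positive half of Theorem~\ref{t:all}(2), and it shows how much symmetry rescues the conjecture. Recall that a set or function is \emph{unconditional} if it is invariant under all coordinate reflections.

\begin{thm}\label{t:plane}
A measure $\mu$ on $\R^2$ is log-submodular over $\mathcal C$ in each of the following cases.
\begin{enumerate}
\item $\mu$ is exponential and $\mathcal C=\K^2$.
\item $\mu$ has density $e^{-W(|x|^2)}$, with $W\in C^2[0,\infty)$ convex and non-decreasing, and $\mathcal C$ consists of the sets in $\K^2$ invariant under a finite group $G\subset O(2)$ of order at least four.
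\item $\mu$ is a product of two even log-concave densities, and $\mathcal C$ consists of the unconditional sets in $\K^2$.
\end{enumerate}
\end{thm}

For $\gamma_2$, part (2) fails for every group of order at most two (Remark~\ref{r:groups}). In higher dimensions, unconditional sets still admit a finite constant (Proposition~\ref{p:unc}).

We do not determine the values of the finite constants for $n\ge3$. We also leave open the rotation group of order three in Theorem~\ref{t:plane}(2), and the question of exactly which non-even densities in Theorem~\ref{t:sym}(3) have constant one.

The paper is arranged as follows. Section~\ref{sec:plane} contains the inequality for mixed measures and the proof of Theorem~\ref{t:plane}. Section~\ref{sec:class} contains the classification theorems. Appendix~\ref{app} supplies the upper bound for densities that depend on one variable.

\section{B\'ezout's inequality for mixed measures in the plane}\label{sec:plane}

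We prove \eqref{eq:bezout} by replacing $A$ with a minimal subset, for which the inequality can be read off edge by edge. Passing to an extremal subset is the idea behind Petridis's proof of Pl\"unnecke's inequality \cite{Pet12}. The subset used here resembles the Cheeger set of a planar convex body \cite{KL06}.

In the first two subsections, $G$ is a finite subgroup of $O(2)$, possibly trivial, and $\mu$ has density $e^{-V}$, where $V\in C^2(\R^2)$ is $G$-invariant.

\subsection{Polygons with prescribed normals}

Fix a $G$-invariant set $U=\{u_1,\dots,u_q\}$ of unit vectors, listed counterclockwise, in which consecutive vectors make angles smaller than $\pi$. Let $\Pol$ be the family of non-empty sets of the form $\bigcap_j\{x:\ip{x}{u_j}\le h_j\}$. It includes all points and possibly some segments. We identify $K\in\Pol$ with the vector $(h_K(u_j))_j\in\R^q$.

Let $w_j$ be $u_j$ rotated by $\pi/2$. The face of $K$ with outer normal $u_j$ is a segment
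\[
F_j(K)=[\,p_j(K),\ p_j(K)+\ell_j(K)w_j\,],
\]
where $p_j(K)$ is the common point of the support lines with normals $u_{j-1}$ and $u_j$ (indices are modulo $q$). Thus $p_j$ and $\ell_j$ are linear functions on $\R^q$. The family $\Pol$ is the closed convex cone $\{\ell_j\ge0\text{ for all }j\}$, and Minkowski addition in $\Pol$ is addition in $\R^q$. The circumscribed polygon $P=(1,\dots,1)$ is an interior point of $\Pol$.

The weighted edge lengths
\[
m_j=\ell_j\int_0^1e^{-V(p_j+r\ell_jw_j)}\,dr
\]
are $C^2$ functions on $\R^q$. In the interior of $\Pol$, moving the $j$th support line gives $\partial_j\mu=m_j$. Hence the derivatives of $K\mapsto\mu(K)$ up to order three extend continuously to $\Pol$, and we may use them to differentiate along any segment in $\Pol$. For $B\in\Pol$ put $\partial_B=\sum_jh_B(u_j)\partial_j$. Then
\[
\mu(K;B)=\partial_B\mu(K),\qquad\mu(K;B,C)=\partial_B\partial_C\mu(K).
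\]

\begin{lem}[One edge]\label{l:edge}
Let $K,B,C\in\Pol$ and $\lambda\in\R$, and fix $j$. Suppose that
\begin{equation}\label{eq:sign}
\lambda+\ip{\nabla V(x)}{y}\ge0,\qquad\ip{\nabla V(x)}{z}\ge0,\qquad\ip{\nabla^2V(x)y}{z}\ge0
\end{equation}
for all $x\in F_j(K)$, $y\in F_j(B)$ and $z\in F_j(C)$. Put $N_j=\partial_Bm_j-\lambda m_j$. If $N_j(K)>0$, then $\partial_CN_j(K)\le0$.
\end{lem}

\begin{proof}
Write $w=w_j$, and let $\ell,\ell_B,\ell_C$ be the lengths of the three faces. Take any $\eta\in C^1[0,1]$ with $\eta(0)=0$ and $\eta(1)=\ell_B$, and set
\[
x(r)=p_j(K)+r\ell w,\qquad y(r)=p_j(B)+\eta(r)w,\qquad z(r)=p_j(C)+r\ell_Cw .
\]
The path $x+sy+tz$ runs along a line, from one endpoint of $F_j(K+sB+tC)$ to the other. By substitution,
\[
m_j(K+sB+tC)=\int_0^1(\ell+s\eta'+t\ell_C)\,e^{-V(x+sy+tz)}\,dr .
\]
Differentiating at $s=0$ gives
\begin{equation}\label{eq:N}
N_j(K+tC)=\int_0^1\Big[\eta'-(\ell+t\ell_C)\big(\lambda+\ip{\nabla V(x+tz)}{y}\big)\Big]e^{-V(x+tz)}\,dr .
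\end{equation}

We choose $\eta$ so that the bracket is constant when $t=0$. For $\kappa\in\R$, solve the linear equation
\[
\eta'=\kappa+\ell\big(\lambda+\ip{\nabla V(x(r))}{p_j(B)+\eta w}\big),\qquad\eta(0)=0 .
\]
The value $\eta(1)$ is a strictly increasing affine function of $\kappa$, so one value of $\kappa$ gives $\eta(1)=\ell_B$. For this value, \eqref{eq:N} reads $N_j(K)=\kappa\int_0^1e^{-V(x)}dr$, and therefore $\kappa>0$.

By \eqref{eq:sign}, we have $\eta'>0$ whenever $\eta\in[0,\ell_B]$. So $\eta$ cannot leave this interval through $0$, and it could not return if it left through $\ell_B$. Since $\eta(1)=\ell_B$, it follows that $y(r)\in F_j(B)$ for all $r$. Differentiating \eqref{eq:N} at $t=0$, we obtain
\[
\partial_CN_j(K)=-\int_0^1\Big[\kappa\ip{\nabla V(x)}{z}+\ell_C\big(\lambda+\ip{\nabla V(x)}{y}\big)+\ell\ip{\nabla^2V(x)y}{z}\Big]e^{-V(x)}\,dr .
\]
All three terms in the bracket are non-negative by \eqref{eq:sign}.
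\end{proof}

\subsection{The inequality}

\begin{thm}[B\'ezout's inequality for mixed measures]\label{t:bezout}
Let $A,B,C\in\Pol$ be $G$-invariant, with $\mu(A)>0$, $0\in C$ and $\ell_j(B)>0$ for all $j$. Put $\lambda_0=\mu(A;B)/\mu(A)$. Suppose that \eqref{eq:sign} holds with $\lambda=\lambda_0$ for every $j$, every $G$-invariant $K\in\Pol$, and all $x\in F_j(K)$, $y\in F_j(B)$, $z\in F_j(C)$. Then
\[
\mu(A)\,\mu(A;B,C)\le\mu(A;B)\,\mu(A;C).
\]
\end{thm}

\begin{proof}
Fix $\lambda>\lambda_0$; condition \eqref{eq:sign} remains true. For $K\in\Pol$ define
\[
\Phi(K)=\mu(K;B)-\lambda\mu(K),\qquad\Psi(K)=\mu(K;B,C)-\lambda\mu(K;C).
\]
With $N_j$ as in Lemma~\ref{l:edge}, we have
\begin{equation}\label{eq:derivs}
\partial_j\Phi=N_j,\qquad\Psi=\partial_C\Phi=\sum_jh_C(u_j)N_j,\qquad\partial_j\Psi=\partial_CN_j .
\end{equation}
Moreover $\Phi(A)<0$. It suffices to prove $\Psi(A)\le0$, since we may then let $\lambda\downarrow\lambda_0$.

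Let $\mathcal S$ be the set of $G$-invariant $K\in\Pol$ such that
\[
K\subset A,\qquad\Phi(K)\le\Phi(A),\qquad\Psi(K)\ge\Psi(A).
\]
It is compact and contains $A$. Choose $K\in\mathcal S$ minimizing $\sum_jh_K(u_j)$. If $K$ were a point, then $\Phi(K)=0$. If $K$ were a segment with normals $\pm u_j$, then $\Phi(K)=m_j(K)(h_B(u_j)+h_B(-u_j))\ge0$. Both contradict $\Phi(K)<0$, so $K$ has non-empty interior.

We claim that $J=\{j:N_j(K)>0\}$ is empty. Suppose it is not. The set $\{u_j:j\in J\}$ is $G$-invariant. Also, $J$ contains every $j$ with $\ell_j(K)=0$, because for such $j$ we have $N_j(K)=\ell_j(B)e^{-V(p_j(K))}>0$. For small $\epsilon>0$, put
\[
K_\epsilon=K\cap\bigcap_{j\in J}\{x:\ip{x}{u_j}\le h_K(u_j)-\epsilon\}.
\]
This is a $G$-invariant member of $\Pol$, and $K_\epsilon\to K$ as $\epsilon\to0$. If $j\notin J$, then $F_j(K)$ has positive length, so its midpoint belongs to $K_\epsilon$ for small $\epsilon$. Thus only the coordinates with indices in $J$ change when we pass from $K$ to $K_\epsilon$, and these decrease.

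For small $\epsilon$, continuity gives $N_j>0$ for all $j\in J$ along the whole segment from $K$ to $K_\epsilon$ in $\Pol$. Every polygon on this segment is $G$-invariant, so Lemma~\ref{l:edge} gives $\partial_CN_j\le0$ there for all $j\in J$. By \eqref{eq:derivs},
\[
\Phi(K_\epsilon)\le\Phi(K),\qquad\Psi(K_\epsilon)\ge\Psi(K).
\]
Hence $K_\epsilon\in\mathcal S$, which contradicts the minimality of $K$ and proves the claim.

Finally, $h_C\ge0$ because $0\in C$. Therefore
\[
\Psi(A)\le\Psi(K)=\sum_jh_C(u_j)N_j(K)\le0.\qedhere
\]
\end{proof}

\subsection{Log-submodularity in the plane}

\begin{proof}[Proof of Theorem~\ref{t:plane}]
In case (1), let $G$ be trivial. In case (3), let $G$ be the group generated by the coordinate reflections. In that case we may also assume that both factors are smooth and positive: convolution with a Gaussian preserves evenness and log-concavity, and the convolutions converge locally in $L^1$ as the variance tends to zero.

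Choose $U$ so that no $u_j$ is fixed by a non-trivial element of $G$. Such sets can be arbitrarily dense in the circle. A $G$-invariant $K\in\K^2$ is then approximated, in the Hausdorff metric, by the $G$-invariant polygons
\[
\bigcap_j\{x:\ip{x}{u_j}\le h_K(u_j)\}+\epsilon P .
\]
So we may assume that $A,B,C$ are $G$-invariant interior points of $\Pol$. We will check that Theorem~\ref{t:bezout} applies to $(A+sB+tC,B,C)$ for all $s,t\in[0,1]$. It then gives
\[
\frac{\partial^2}{\partial s\,\partial t}\log\mu(A+sB+tC)\le0,
\]
and integration over $[0,1]^2$ yields \eqref{eq:PR} with $c=1$.

(1) Here $\nabla V=-\xi$ and $\nabla^2V=0$. Translating $C$ multiplies both sides of \eqref{eq:PR} by the same factor. We may therefore assume that $\ip{\xi}{\cdot}$ attains its maximum over $C$ at the origin. This gives $0\in C$ and the second inequality in \eqref{eq:sign}. For every convex body $A'$ and every $y\in B$,
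\[
\mu(A'+sB)\ge\mu(A'+sy)=e^{s\ip{\xi}{y}}\mu(A').
\]
Hence $\lambda_0\ge\ip{\xi}{y}$, which is the first inequality in \eqref{eq:sign}.

(2) and (3). The group $G$ fixes no non-zero vector, so averaging over an orbit shows that $0\in B\cap C$. In particular $\lambda_0\ge0$. If $K$ is $G$-invariant, then $F_j(K)$ lies in the convex cone
\[
D_j=\{x:\ip{x}{u_j}\ge\ip{x}{gu_j}\text{ for all }g\in G\}.
\]
The images of $D_j$ under $G$ have disjoint interiors, because the vectors $gu_j$ are distinct. So the angle of $D_j$ is at most $2\pi/|G|\le\pi/2$, and any two vectors in $D_j$ have non-negative inner product.

In case (2), this gives \eqref{eq:sign}, since
\[
\nabla V(x)=2W'(|x|^2)\,x,\qquad\nabla^2V(x)=2W'(|x|^2)\,I+4W''(|x|^2)\,x\otimes x .
\]
In case (3), $D_j$ is a closed quadrant and $V(x)=V_1(x_1)+V_2(x_2)$ with $V_1,V_2$ even and convex. Then $\nabla V(x)\in D_j$ for $x\in D_j$, and $\nabla^2V$ is diagonal with non-negative entries. Again \eqref{eq:sign} holds.
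\end{proof}

\begin{rem}\label{r:groups}
If $G$ has order at most two, then $\gamma_2$ satisfies \eqref{eq:PR} over the $G$-invariant sets with no constant. For $G\subset\{\pm I\}$ this follows from Corollary~\ref{c:conj}. If $G$ is generated by the reflection in a line $\R\theta$, take for $A$ the unit disc, $B=\{t\theta\}$ and $C=\{-t\theta\}$, and let $t\to\infty$.
\end{rem}

\section{Classification of log-submodular measures}\label{sec:class}

\subsection{Log-submodularity over convex sets characterizes exponential measures}

We first use translations, together with the stability of Cauchy's functional equation \cite{Hy41}.

\begin{prop}\label{p:rigid}
Let $\mu$ be a non-zero Radon measure on $\R^n$ with $c=c(\mu,\Z^n_{\mathrm{tr}})<\infty$. Then there are $a>0$ and $\xi\in\R^n$ such that $\mu$ has a density $\varphi$ with
\[
c^{-1}ae^{\ip{\xi}{x}}\le\varphi(x)\le c\,ae^{\ip{\xi}{x}} .
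\]
\end{prop}

\begin{proof}
For $0<r\le1$, let $Q_r=[-r/2,r/2]^n$ and $F_r(x)=\mu(x+Q_r)$. Taking $A=z+Q_r$, $B=\{x\}$ and $C=\{y\}$ in \eqref{eq:PR} gives
\begin{equation}\label{eq:F}
F_r(z)F_r(z+x+y)\le c\,F_r(z+x)F_r(z+y).
\end{equation}
Choose $z$ with $F_r(z)>0$ and put $y=-x$. This shows that $F_r>0$ everywhere. Now apply \eqref{eq:F} with $(z,x,y)$ replaced by $(0,x,y)$ and by $(x,-x,y)$. For $v=\log(F_r/F_r(0))$ we obtain
\[
|v(x+y)-v(x)-v(y)|\le\log c .
\]
Following Hyers, the limit $L(x)=\lim_k2^{-k}v(2^kx)$ exists, is additive, and satisfies $|v-L|\le\log c$. Since $\mu$ is locally finite, $L$ is bounded above on a ball, and hence linear. Thus there are $a_r>0$ and $\xi_r\in\R^n$ with
\begin{equation}\label{eq:Fr}
c^{-1}a_re^{\ip{\xi_r}{x}}\le r^{-n}F_r(x)\le c\,a_re^{\ip{\xi_r}{x}} .
\end{equation}
The inequality $F_r\le F_1$ forces $\xi_r=\xi_1=:\xi$.

For every compactly supported continuous $\psi\geq0$, we have $\int\psi\,r^{-n}F_r\,dx\to\int\psi\,d\mu$ as $r\to0$. Taking one $\psi$ with $\int\psi\,d\mu>0$, we see from \eqref{eq:Fr} that $a_r$ converges to some $a\in(0,\infty)$ along a sequence $r\to0$. Passing to the limit in \eqref{eq:Fr} against every $\psi$ proves the claim.
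\end{proof}

\begin{prop}\label{p:cone}
If $\mu$ is exponential with $\xi\ne0$ and $1\le k\le n-2$, then $c(\mu,\Z^n_{\mathrm{tr}})\ge\binom{n-1}{k}$.
\end{prop}

\begin{proof}
After a linear change of variables and a normalization, the density is $e^{x_n}$. Consider the zonotopes
\[
A=R\sum_{\varepsilon\in\{-1,1\}^{n-1}}[0,(\varepsilon,-1)],\qquad B=s\sum_{i=1}^k[0,e_i],\qquad C=s\sum_{i=k+1}^{n-1}[0,e_i].
\]
Divide \eqref{eq:PR} by $s^{n-1}$ and let $s\to\infty$. The density is constant in the directions of $B$ and $C$, so each sum is replaced by the projection of $A$ along the added segments, measured with the density $e^{x_n}$.

Now let $R\to\infty$. Then $A$ increases to the cone $\{(y,-t):y\in[-t,t]^{n-1},\ t\geq0\}$. A projection of this cone that retains $x_n$ and $j$ other coordinates has measure $\int_0^\infty(2t)^je^{-t}dt=2^jj!$. We obtain
\[
2^{n-1}(n-1)!\le c\cdot2^{n-1-k}(n-1-k)!\cdot2^kk!.\qedhere
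\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:all}]
(1) Necessity is Proposition~\ref{p:rigid}. Conversely, exponential measures have $c(\mu,\K^n)<\infty$ by Proposition~\ref{p:ridge}. Multiplying the density by a function with values in $[M^{-1},M]$ changes this constant by at most the factor $M^4$.

(2) and (3). If $\mu$ is log-submodular over $\Z^n_{\mathrm{tr}}$, then Proposition~\ref{p:rigid} with $c=1$ shows that $\mu$ is exponential. Exponential measures on $\R^2$ are log-submodular over $\K^2$ by Theorem~\ref{t:plane}(1). The case $n=1$ follows by applying this to $A\times[0,1]$, $B\times\{0\}$ and $C\times\{0\}$.

For $n\ge3$, Proposition~\ref{p:cone} forces $\xi=0$, so it remains to consider volume. Volume is log-submodular over zonoids in $\R^3$ \cite{FMMZ24}, but not over $\K^3$ \cite{FMZ24}, and not over zonoids in $\R^4$ \cite{Sko26}. The last two failures pass to higher dimensions when $A$ is multiplied by a cube.
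\end{proof}

\subsection{Log-submodularity over symmetric sets}

The sum of two long, almost parallel segments is wide near the origin, although each segment is thin. If the measure does not see the far ends, adding one segment costs little while adding both costs a great deal. For a unit vector $\theta$, let $\pi$ be the orthogonal projection onto $\theta^\perp$.

\begin{lem}\label{l:tube}
Let $n\ge2$ and let $\mu$ be a non-zero Radon measure with a density. Suppose that there are a unit vector $\theta$ and $\epsilon>0$ such that
\begin{equation}\label{eq:finitecone}
\mu\{x:|\pi x|\le r+\epsilon|\ip{x}{\theta}|\}<\infty\qquad\text{for all }r>0 .
\end{equation}
Then $c(\mu,\Z^n)=\infty$.
\end{lem}

\begin{proof}
Let $\nu$ be the image of $\mu$ under $\pi$. It is locally finite and absolutely continuous on $\theta^\perp$. Let $Q\subset\theta^\perp$ be a centered zonotope, let $\eta\in\theta^\perp$, and put
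\[
A=Q+R[-\theta,\theta],\qquad B=L[-\theta,\theta],\qquad C=[-L\theta-\eta,\ L\theta+\eta].
\]
Then $A+B\subset Q+\R\theta$ and $A+B+C\supset A+[-\eta,\eta]$.

A point of $A+C$ has the form $x=p+a\theta+s(L\theta+\eta)$ with $p\in Q$, $|a|\le R$ and $|s|\le1$. Since $\ip{x}{\theta}=a+sL$, it lies in
\[
T_L=\big\{x:\operatorname{dist}(\pi x,Q)\le|\eta|\,(|\ip{x}{\theta}|+R)/L\big\}.
\]
As $L\to\infty$, these sets decrease to $Q+\R\theta$, and by \eqref{eq:finitecone} they eventually have finite measure. We have thus shown that
\begin{equation}\label{eq:tube}
\begin{gathered}
\mu(A+B)\le\nu(Q),\qquad\limsup_{L\to\infty}\mu(A+C)\le\nu(Q),\\
\mu(A+B+C)\ge\mu(A+[-\eta,\eta]).
\end{gathered}
\end{equation}

Suppose that $c=c(\mu,\Z^n)$ is finite. Insert \eqref{eq:tube} into \eqref{eq:PR}, let $L\to\infty$, and then let $R\to\infty$. This gives
\[
\nu(Q+[-\eta,\eta])\le c\,\nu(Q)\qquad\text{whenever }\nu(Q)>0 .
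\]
Apply this $n-1$ times, with $\eta$ running through large multiples of a basis of $\theta^\perp$. We get $\nu(\theta^\perp)\le c^{n-1}\nu(Q)$ whenever $\nu(Q)>0$.

On the other hand, if $Q_0$ is a centered cube in $\theta^\perp$, then $r\mapsto\nu(rQ_0)$ is continuous, tends to $0$ as $r\to0$, and is not identically zero. It therefore takes arbitrarily small positive values, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sym}]
Proposition~\ref{p:ridge} shows that (3) implies (2), and (2) clearly implies (1). Assume (1). Write $\varphi=e^{-V}$ with $V$ convex and, after a change on a null set, lower semicontinuous. Let $\Gamma$ be the set of $v\in\R^n$ for which $t\mapsto V(x+tv)$ is non-increasing for every $x$. Then $\Gamma$ is a closed convex cone, and for $v\notin\Gamma$ we have $V(x+tv)\to\infty$ as $t\to\infty$, for every $x$ with $V(x)<\infty$ \cite[Theorems 8.6 and 8.7]{Roc70}.

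Suppose that some unit vector $\theta$ lies outside $\Gamma\cup(-\Gamma)$. Fix $x_0$ with $V(x_0)<\infty$, and choose $t_0>0$ with $V(x_0\pm t_0\theta)>V(x_0)+1$. By lower semicontinuity, $V(x_0+t_0v)>V(x_0)+1$ for all unit vectors $v$ near $\pm\theta$. By convexity,
\[
V(x_0+tv)\ge V(x_0)+t/t_0\qquad\text{for these $v$ and all }t\ge t_0 .
\]
So $\varphi$ is integrable on a double cone with apex $x_0$ and axis parallel to $\theta$. For small $\epsilon$, the set in \eqref{eq:finitecone} lies in this cone apart from a bounded piece. Lemma~\ref{l:tube} now contradicts (1).

Hence $\Gamma\cup(-\Gamma)=\R^n$. Either $\Gamma=\R^n$, or $\Gamma\subset\{x:\ip{x}{\theta}\ge0\}$ for some unit vector $\theta$. In the second case the corresponding open half-space misses $-\Gamma$, so it lies in $\Gamma$. In both cases $\Gamma$ contains a closed half-space $\{x:\ip{x}{\theta}\ge0\}$. Then $\varphi$ is invariant under translations in $\theta^\perp$ and non-decreasing along $\theta$, which is (3).
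\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:conj}]
A finite measure satisfies \eqref{eq:finitecone}, so the first assertion follows from Lemma~\ref{l:tube}. For the second, an even density of the form in Theorem~\ref{t:sym}(3) is constant. Since volume is translation invariant, Theorem~\ref{t:all}(3) completes the proof.
\end{proof}

The same sets rule out every inequality of Fenchel type.

\begin{cor}\label{c:fenchel}
Let $n\ge2$. There is no constant $c$ such that
\[
\gamma_n(A)\,\gamma_n(A;B,C)\le c\,\gamma_n(A;B)\,\gamma_n(A;C)
\]
for all centered zonotopes $A,B,C$ with $A$ of non-empty interior.
\end{cor}

\begin{proof}
Suppose there is. Since $\gamma_n(A;B)$ and $\gamma_n(A;C)$ are non-negative, we may assume $c>1$. Put $g(s,t)=\gamma_n(A+sB+tC)$. For $s,t>0$ the polytopes $A+sB+tC$ have the same normal fan, and their vertices are affine in $(s,t)$. A barycentric subdivision then shows that $g$ is smooth on $[0,1]^2$. The assumption, applied to $A+sB+tC$, says that $\partial_s\partial_t(g^{1-c})\ge0$. Hence
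\[
\gamma_n(A+B+C)^{1-c}+\gamma_n(A)^{1-c}\ge\gamma_n(A+B)^{1-c}+\gamma_n(A+C)^{1-c}.
\]
Take the sets from the proof of Lemma~\ref{l:tube}, with $Q$ a cube in $\theta^\perp$ and $\eta\ne0$. By \eqref{eq:tube}, letting $L\to\infty$ and then $R\to\infty$ gives $\gamma_{n-1}(Q+[-\eta,\eta])\le\gamma_{n-1}(Q)$, which is false.
\end{proof}

\subsection{Unconditional sets}

The segments in Lemma~\ref{l:tube} cannot both be unconditional, and for unconditional sets a finite constant does exist in every dimension.

\begin{prop}\label{p:unc}
If $\mu$ has an unconditional log-concave density $\varphi$ on $\R^n$, then \eqref{eq:PR} holds with $c=18^n$ for all unconditional $A,B,C\in\K^n$.
\end{prop}

\begin{proof}
Decreasing the absolute values of the coordinates of a point keeps it in an unconditional convex set and does not decrease $\varphi$. For $I\subset\{1,\dots,n\}$, let $x_I$ be the projection of $x$ onto the coordinates in $I$. Put $K=A+B$ and $L=A+C$.

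If $z=k+y$ with $k\in K$ and $y\in C$, and $I=\{i:|y_i|>|k_i|\}$, then $z_I\in2C$ and $z_{I^c}\in2K$. Hence $A+B+C$ is covered by the $2^n$ sets
\[
S_I=\{z:z_I\in2C,\ z_{I^c}\in2K\}.
\]
The map $(x,z)\mapsto(u,v)=(x_I+z_{I^c},\,x_{I^c}+z_I)$ preserves volume and sends $A\times S_I$ into $3K\times3L$. Moreover,
\[
\varphi(u/3)\ge\varphi(u/2)\ge\sqrt{\varphi(x_I)\varphi(z_{I^c})}\ge\sqrt{\varphi(x)\varphi(z)},
\]
and the same bound holds for $\varphi(v/3)$. Thus $\mu(A)\mu(S_I)\le9^n\mu(K)\mu(L)$. It remains to sum over $I$.
\end{proof}

\appendix
\section{Densities depending on one variable}\label{app}

This appendix proves the upper bound used in Theorems~\ref{t:all} and~\ref{t:sym}. The sup-convolution of log-concave functions corresponds to Minkowski addition of the hypographs of their logarithms, weighted by $e^t$. The exponential case below is therefore closely related to the functional inequality in \cite{MMZZ26}.

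\begin{prop}\label{p:ridge}
There is a constant $c_n'$, depending only on $n$, with the following property. Let $\mu$ have density $f(\ip{x}{\theta})$, where $\theta$ is a unit vector and $f$ is non-decreasing and log-concave. Then \eqref{eq:PR} holds with $c=c_n'$ for all $A\in\K^n$ and $B,C\in\K^n_s$. If $\mu$ is exponential, it holds for all $A,B,C\in\K^n$.
\end{prop}

We reduce to \eqref{eq:BM} by means of the caps
\[
K_\delta=\{x\in K:\ip{x}{\theta}\ge h_K(\theta)-\delta\}.
\]
Contracting towards a point of $K_0$ shows that, for $\rho\ge1$,
\begin{equation}\label{eq:cap}
K_{\rho\delta}\text{ is contained in a translate of }\rho K_\delta .
\end{equation}

\begin{lem}\label{l:caps}
Let $A,B,C\in\K^n$, $0<\delta\le\delta'$ and $\rho\ge1$. Suppose that $B_{\delta'}$ is contained in a translate of $\rho B_\delta$. Then
\[
\vol_n(A_\delta)\,\vol_n\big((A+B+C)_{\delta'}\big)\le(12\rho)^n\,\vol_n\big((A+B)_\delta\big)\,\vol_n\big((A+C)_{\delta'}\big).
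\]
\end{lem}

\begin{proof}
Put $M=(A+C)_{\delta'}$. Then $(A+B+C)_{\delta'}\subset M+B_{\delta'}$, and this set lies in a translate of $\rho(A_\delta+B_\delta+M)$. By \eqref{eq:BM}, the left-hand side is at most
\[
(3\rho)^n\,\vol_n(A_\delta+B_\delta)\,\vol_n(A_\delta+M).
\]
Since $A_\delta+B_\delta\subset(A+B)_{2\delta}$, the first volume is at most $2^n\vol_n((A+B)_\delta)$ by \eqref{eq:cap}. Since $M$ contains a translate of $A_\delta$, the second is at most $2^n\vol_n(M)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:ridge}]
For constant $f$ this is \eqref{eq:BM}. We may also assume that $f>0$. Indeed, if $t_0=\inf\{f>0\}$ is finite, continue $\log f$ to the left of points $t_k\downarrow t_0$ by affine functions with sufficiently large slopes, and use dominated convergence.

So $g=\log f$ is finite, concave, non-decreasing and non-constant. Define $\delta(t)>0$ by $g(t-\delta(t))=g(t)-1$. Both $\delta(t)$ and $t-\delta(t)$ are non-decreasing, and concavity gives
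\begin{equation}\label{eq:g}
g(t-s)\le g(t)-\frac{s}{\delta(t)}\quad(s\ge\delta(t)),\qquad g(t+s)\le g(t)+\frac{s}{\delta(t)}\quad(s\ge0).
\end{equation}
Let $K\in\K^n$ and $t=h_K(\theta)$. Slice $K$ into layers of thickness $\delta(t)$. By \eqref{eq:cap} and \eqref{eq:g},
\begin{equation}\label{eq:layer}
e^{-1}f(t)\,\vol_n(K_{\delta(t)})\le\mu(K)\le D_nf(t)\,\vol_n(K_{\delta(t)}),
\end{equation}
where $D_n=\sum_{k\ge0}(k+1)^ne^{-k}$.

If $\mu$ is exponential, then $\delta$ is constant and $g$ is affine. The claim follows from \eqref{eq:layer} and Lemma~\ref{l:caps} with $\rho=1$.

In general, let $B$ and $C$ be symmetric. Put $\alpha=h_A(\theta)$, $\beta=h_B(\theta)$ and $\gamma=h_C(\theta)$. We may assume $0\le\beta\le\gamma$. Set
\[
\delta_1=\delta(\alpha+\beta),\qquad\delta_2=\delta(\alpha+\gamma),\qquad\delta_3=\delta(\alpha+\beta+\gamma).
\]
Then $\delta(\alpha)\le\delta_1\le\delta_2\le\delta_3\le\delta_2+\beta$. By concavity,
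\[
\sigma:=\big[g(\alpha+\beta)-g(\alpha)\big]-\big[g(\alpha+\beta+\gamma)-g(\alpha+\gamma)\big]\ge0 .
\]
The width of $B$ in direction $\theta$ is $2\beta$. So, by \eqref{eq:cap}, Lemma~\ref{l:caps} applies with $\delta=\delta_1$, $\delta'=\delta_2$ and
\[
\rho=\max\{1,\ \min(\delta_2,2\beta)/\delta_1\}.
\]
Combining it with \eqref{eq:cap} and \eqref{eq:layer}, we obtain
\begin{equation}\label{eq:final}
\mu(A)\mu(A+B+C)\le e^2D_n^2\Big(12\rho\,\frac{\delta_3}{\delta_2}\Big)^ne^{-\sigma}\,\mu(A+B)\mu(A+C).
\end{equation}
We claim that $\rho\le2(\sigma+2)$ and $\delta_3/\delta_2\le\sigma+2$. There are three cases.

If $\beta\le\delta_1$, then $\rho\le2$ and $\delta_3/\delta_2\le1+\beta/\delta_2\le2$.

If $\delta_1<\beta\le\delta_3$, the first bracket in $\sigma$ is at least $\beta/\delta_1$ by \eqref{eq:g}, and the second is at most $1$. Hence $\beta/\delta_1\le\sigma+1$. The claim follows from $\rho\le2\beta/\delta_1$ and $\delta_3/\delta_2\le1+\beta/\delta_1$.

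If $\beta>\delta_3$, the first bracket is again at least $\beta/\delta_1$. The second equals
\[
1+g(\alpha+\gamma+\beta-\delta_3)-g(\alpha+\gamma)\le1+(\beta-\delta_3)/\delta_2 .
\]
Using $\beta\ge\delta_2$, we get
\[
\sigma\ge\beta\Big(\frac1{\delta_1}-\frac1{\delta_2}\Big)+\frac{\delta_3}{\delta_2}-1\ge\Big(\frac{\delta_2}{\delta_1}-1\Big)+\Big(\frac{\delta_3}{\delta_2}-1\Big).
\]
Both terms are non-negative and $\rho\le\delta_2/\delta_1$, so the claim holds in this case too.

The factor in \eqref{eq:final} is therefore at most $e^2D_n^2\,24^n\sup_{\sigma\ge0}(\sigma+2)^{2n}e^{-\sigma}$, which depends only on $n$.
\end{proof}

\end{document}
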